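\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\allowdisplaybreaks
\newcommand{\rd}{\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Coagulation-Fragmentation with Size Diffusion]{A Short Proof of Well-Posedness for the Coagulation-Fragmentation Equation with Size Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local and global well-posedness theorems of Lauren\c{c}ot and Walker for the coagulation-fragmentation equation with size diffusion are given shorter proofs under the original hypotheses. Cutting off the coagulation term at a time-dependent level yields a globally Lipschitz problem, which one contraction solves on any time interval. The maximal solution, the blow-up criterion, and the semiflow are read off from this problem, and positivity follows from conservation of mass. Global existence is deduced from a single moment inequality, used at most twice.
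\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%

Let $\phi(t,x)$ be the density at time $t$ of particles of size $x>0$ which diffuse in size, break up, and merge in pairs. With the diffusion rate scaled to one, $\phi$ solves
\begin{equation}\label{FD}
\partial_t\phi=\partial_x^2\phi+\mathcal F(\phi)+\mathcal K(\phi)\ \text{ in }(0,\infty)^2\,,\qquad \phi(t,0)=0\,,\qquad \phi(0,\cdot)=f\,.
\end{equation}
Here $\mathcal K(u):=\mathcal K(u,u)$ and
\begin{align*}
\mathcal F(u)(x)&:=-a(x)u(x)+\int_x^\infty a(y)b(x,y)u(y)\,\rd y\,,\\
\mathcal K(u,v)(x)&:=\frac12\int_0^x k(y,x-y)u(y)v(x-y)\,\rd y-u(x)\int_0^\infty k(x,y)v(y)\,\rd y\,,
\end{align*}
where $a$ is the fragmentation rate, $b$ the distribution of fragments, and $k$ the coagulation kernel. Equations of this type were proposed for the growth of ice crystals \cite{FJMOS,OFJM}. In the absence of diffusion, their treatment by semigroups goes back to Aizenman \& Bak \cite{AB} and is presented in \cite{BLL}.

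Lauren\c{c}ot \& Walker showed in \cite{LWlin} that the linear part of \eqref{FD} generates a positive analytic semigroup on a weighted $L_1$-space. On this basis they proved in \cite{LW} that \eqref{FD} is well-posed, even for initial values on which $\mathcal K$ is not defined. Their argument starts from a short-time contraction in time-weighted spaces, in the tradition of \cite{Wei}. Matioc \& Walker \cite[Theorem~1.2]{MW} later obtained existence and the semiflow property for a general class of semilinear equations, also by a local fixed point argument. The purpose of this note is to prove the two theorems of \cite{LW} more directly. As in \cite{LW}, the linear generation theorem of \cite{LWlin} is the starting point. Otherwise only textbook facts on analytic semigroups and interpolation are used, and no result of \cite{LW} or \cite{MW} is invoked.

\subsection*{Notation and Assumptions}

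The coefficients $a$, $b$, and $k$ are measurable and non-negative, and $k$ is symmetric. For some $\delta_2\in(0,1)$ and all $y>0$,
\begin{equation}\label{AB}
a\in L_{\infty,loc}([0,\infty))\,,\quad \int_0^y xb(x,y)\,\rd x=y\,,\quad \int_0^y x^2b(x,y)\,\rd x\le(1-\delta_2)y^2\,.
\end{equation}
Moreover, there are $0\le\theta_0<\theta<1$, $m>1$, and $k_*>0$ such that, for $x,y>0$,
\begin{equation}\label{K1}
k(x,y)\le k_*\frac{\ell(x)\ell(y)}{x+y+(x+y)^m}\,,\qquad
\ell(x):=\begin{cases}x^{1-2\theta_0}\,,&x\le1\,,\\(1+a(x))^\theta x^m\,,&x>1\,.\end{cases}
\end{equation}
We write $M_1(u):=\int_0^\infty xu(x)\,\rd x$ for the mass, $u_\pm:=\max\{\pm u,0\}$, and
\[
E_0:=L_1\big((0,\infty),(x+x^m)\rd x\big)\,,\qquad Y:=L_1\big((0,\infty),\ell(x)\rd x\big)\,.
\]
The operator $\mathbb Au:=u''+\mathcal F(u)$ is defined on
\[
E_1:=\{u\in E_0\,:\,u''\in E_0\,,\ au\in E_0\,,\ u(0)=0\}\,,
\]
which is normed by $\|u\|_{E_0}+\|u''\|_{E_0}+\|au\|_{E_0}$. For $\eta\in(0,1)$, let $E_\eta:=[E_0,E_1]_\eta$ be the complex interpolation space. The non-negative elements of $E_\eta$, $\eta\in[0,1]$, form the cone $E_\eta^+$. Problem~\eqref{FD} now reads
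\begin{equation}\label{CP}
\phi'(t)=\mathbb A\phi(t)+\mathcal K(\phi(t))\,,\quad t>0\,,\qquad\phi(0)=f\,.
\end{equation}
Once $\xi\in[0,1)$ is fixed, a \emph{strong solution on $[0,T)$} is a function in
\[
C([0,T),E_\xi)\cap C((0,T),E_1)\cap C^1((0,T),E_0)
\]
which satisfies \eqref{CP}. The main result is \cite[Theorem~1.1]{LW}.

\begin{theorem}\label{T1}
Assume \eqref{AB} and \eqref{K1}, and let $\xi\in[0,1)$ satisfy $2\theta<1+\xi$.

\smallskip
\noindent{\bf (a) Local Existence:} For each $f\in E_\xi$ there are $t^+(f)\in(0,\infty]$ and a strong solution $\phi=\phi(\cdot;f)$ on $[0,t^+(f))$ of which every strong solution with initial value $f$ is a restriction. It satisfies $M_1(\phi(t))=M_1(f)$ for $t<t^+(f)$. If $\xi<\theta$, then $t^{\theta-\xi}\|\phi(t)\|_{E_\theta}\to0$ as $t\to0$.

\smallskip
\noindent{\bf (b) Continuous Dependence:} The solutions form a semiflow on $E_\xi$. That is, the set $\mathcal D:=\{(t,f):f\in E_\xi\,,\ 0\le t<t^+(f)\}$ is open in $[0,\infty)\times E_\xi$, the map $\phi:\mathcal D\to E_\xi$ is continuous, and, for $(s,f)\in\mathcal D$,
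\[
t^+(\phi(s;f))=t^+(f)-s\,,\qquad\phi(t;\phi(s;f))=\phi(s+t;f)\,,\quad 0\le t<t^+(f)-s\,.
\]

\noindent{\bf (c) Positivity:} If $f\in E_\xi^+$, then $\phi(t;f)\in E_\xi^+$ for all $t<t^+(f)$.

\smallskip
\noindent{\bf (d) Global Existence Criterion:} Let $f\in E_\xi$ and $0<t_0<T\wedge t^+(f)$. If $\phi$ is bounded in $Y$ on $(t_0,T\wedge t^+(f))$, then $t^+(f)\ge T$. Hence $t^+(f)=\infty$ if this bound is available for every $T$. If, for some $K_*>0$,
\begin{equation}\label{K2}
k(x,y)\le K_*\frac{\ell(x)(y+y^m)+\ell(y)(x+x^m)}{x+y+(x+y)^m}\,,\qquad x,y>0\,,
\end{equation}
and $\phi$ is bounded in $E_0$ on $(0,T\wedge t^+(f))$ for every $T>0$, then $t^+(f)=\infty$.
\end{theorem}

\begin{remark}
The uniqueness statement is slightly stronger than in \cite{LW}, where it is made among solutions satisfying $t^{\theta-\xi}\|\phi(t)\|_{E_\theta}\to0$ when $\xi<\theta$.
\end{remark}

The idea of the proof is to project the argument of $\mathcal K$ at time $t$ onto the ball of radius $Rt^{-\mu}$ in $Y$, for a suitable $\mu\in(0,1/2)$. The modified equation is globally Lipschitz, so its solution exists for all times and depends Lipschitz continuously on $f$. It solves \eqref{CP} until the projection first acts. This replaces several steps of \cite{LW}: the separate fixed point arguments for $\xi<\theta$ and $\xi\ge\theta$, the continuation of local solutions, the induction over short time intervals in (b), and the singular Gronwall inequality in (d). Positivity is obtained in \cite{LW} from a second generation theorem, Kato's inequality, a further iteration, and a density argument. Here it comes from the short Lemma~\ref{Lpos}.

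The devices employed have a history. Truncating and stopping is the usual route to maximal solutions of stochastic equations, see \cite{AV}, and stopping in a time-weighted norm is used for rough initial values in \cite{NT}. Exponentially weighted norms are due to Bielecki \cite{Bie}, and a time weight stronger than the smoothing rate requires is also chosen in \cite{MW}. Inserting the positive part into the nonlinearity is customary for reaction-diffusion systems \cite{Pie}, and Lemma~\ref{Lpos} is an invariance argument of Nagumo--Brezis type \cite{Bre}. The proof of uniqueness by a shift in time follows an idea of Brezis \& Cazenave \cite{BC}.

The second result is the global existence theorem of \cite{LW}. Note that \eqref{K2} implies \eqref{K1} with $k_*=4K_*$, because $x+x^m\le2\ell(x)$.

\begin{theorem}[{\bf Global Existence}]\label{T2}
In the situation of Theorem~\ref{T1}, assume \eqref{K2}, $\theta_0\le1/2$, and that, for some $k_0>0$,
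\begin{equation}\label{K3}
k(x,y)\le k_0\frac{xy}{x+y}\big[(1+a(x))^\theta+(1+a(y))^\theta\big]\,,\qquad x,y>1\,.
\end{equation}
Then the solution starting from any $f\in E_\xi^+$ is global.
\end{theorem}

As in \cite{Ban,LW}, the growth of a moment caused by coagulation is absorbed by fragmentation. We use one smooth weight and one bound on $k$ valid for all sizes, and we need no induction on the order of the moment.

The hypotheses of Theorem~\ref{T1} are in force for the rest of the paper.

%%%%%%%%%%%%%%%%
\section{Well-posedness}
%%%%%%%%%%%%%%%%

In this section, $c$ and $c_1$ are constants which depend only on the coefficients, on the exponents involved, and on the length $T$ of the time interval. They are taken non-decreasing in $T$.

\subsection{Diffusion \& Fragmentation}

The following result is \cite[Theorem~1.1(b)]{LWlin}.

\begin{proposition}\label{Pgen}
The operator $\mathbb A$ with domain $E_1$ is the generator of a strongly continuous, analytic, and positive semigroup $(U(t))_{t\ge0}$ on $E_0$, and $M_1(U(t)f)=M_1(f)$ for all $f\in E_0$ and $t\ge0$.
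\end{proposition}

Since $E_1$ is complete and $\mathbb A\in\mathcal L(E_1,E_0)$, the norm of $E_1$ is equivalent to the graph norm. We set
\[
Uf(t):=U(t)f\,,\qquad U\star g(t):=\int_0^tU(t-s)g(s)\,\rd s\,,
\]
and recall two standard properties of analytic semigroups.

\smallskip
\noindent{\bf (S1)} \cite[Sections~II.5.1 and~V.2.1]{Ama}. Let $0\le\alpha\le\beta\le1$. Then $E_\beta$ is densely embedded in $E_\alpha$, the semigroup is strongly continuous on $E_\alpha$, the map $Uf:(0,\infty)\to E_1$ is smooth for $f\in E_0$, and
\[
\|U(t)\|_{\mathcal L(E_\alpha,E_\beta)}\le ct^{\alpha-\beta}\,,\qquad\|\mathbb AU(t)\|_{\mathcal L(E_0,E_\beta)}\le ct^{-1-\beta}\,,\qquad0<t\le T\,.
\]

\noindent{\bf (S2)} \cite[Corollaries~4.2.2 and~4.3.3]{Paz}. Let $f\in E_0$ and $g\in L_1((0,T),E_0)$. The only possible solution to $u'=\mathbb Au+g$, $u(0)=f$, in $C([0,T),E_0)\cap C((0,T),E_1)\cap C^1((0,T),E_0)$ is $Uf+U\star g$. This function is such a solution if $g$ is locally H\"older continuous on $(0,T]$.

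\smallskip
We also use that every $u\in E_1$ satisfies
\begin{equation}\label{rep}
u(x)=\int_x^\infty(y-x)u''(y)\,\rd y\,,\qquad x\ge0\,,
\end{equation}
as noticed in \cite{LWlin}. Indeed, the two sides differ by an affine function. It vanishes because $u\in E_0$ and the right-hand side tends to zero at infinity. The next lemma and the bilinear estimates of Section~\ref{Scoag} are as in \cite{LW}; we include their short proofs.

\begin{lemma}\label{Lemb}
$E_\theta$ embeds continuously in $Y$.
\end{lemma}

\begin{proof}
Define $(v_0,v_1):=(x,x^{1-2\theta_0/\theta})$ for $x\le1$ and $(v_0,v_1):=(x^m,(1+a)x^m)$ for $x>1$, so that $\ell=v_0^{1-\theta}v_1^\theta$. Clearly $E_0\hookrightarrow L_1(v_0\rd x)$. Also $E_1\hookrightarrow L_1(v_1\rd x)$, since $\|u\|_\infty\le\|u''\|_{E_0}$ by \eqref{rep} and $1-2\theta_0/\theta>-1$. It remains to use the identity $[L_1(v_0\rd x),L_1(v_1\rd x)]_\theta=L_1(v_0^{1-\theta}v_1^\theta\rd x)$, see \cite[Theorem~5.5.3]{BL}.
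\end{proof}

\begin{lemma}\label{Lpos}
Let $f\in E_0^+$, $g\in C((0,T],E_0)\cap L_1((0,T),E_0)$, and $u:=Uf+U\star g$. If $g(t)\ge0$ a.e.\ on $\{u(t)<0\}$ for each $t\in(0,T]$, then $u\ge0$ on $[0,T]$.
\end{lemma}

\begin{proof}
The function $n(t):=M_1(u_-(t))$ is continuous on $[0,T]$ with $n(0)=0$. Fix $t\in(0,T]$. As $h\downarrow0$,
\[
u(t)=U(h)u(t-h)+hg(t)+o(h)\quad\text{in }E_0\,.
\]
Multiply by $-x$ and integrate over $\{u(t)<0\}$. Since $U(h)$ is positive and preserves mass,
\[
n(t)\le M_1\big(U(h)u_-(t-h)\big)+o(h)=n(t-h)+o(h)\,.
\]
Thus, for $\sigma>0$, the maximum of $n(t)-\sigma t$ over $[0,T]$ cannot be attained at any $t>0$. So $n(t)\le\sigma t$ for all $\sigma>0$, which means that $n=0$.
\end{proof}

\subsection{Coagulation}\label{Scoag}

For $u,v\in Y$, Fubini's theorem and \eqref{K1} give
\begin{equation}\label{bil}
\begin{split}
\|\mathcal K(u,v)\|_{E_0}&\le\frac32\int_0^\infty\!\!\int_0^\infty\big[x+y+(x+y)^m\big]k(x,y)|u(x)||v(y)|\,\rd y\rd x\\
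&\le\frac{3k_*}2\|u\|_Y\|v\|_Y\,.
\end{split}
\end{equation}
Under \eqref{K2}, the first line yields
\begin{equation}\label{tame}
\|\mathcal K(u)\|_{E_0}\le3K_*\|u\|_{E_0}\|u\|_Y\,.
\end{equation}
If $w$ is measurable and $w(x)/(x+x^m)$ is bounded, then Fubini's theorem and the symmetry of $k$ give
\begin{equation}\label{weak}
\int_0^\infty w\,\mathcal K(u)\,\rd x=\int_0^\infty\!\!\int_0^x\big[w(x+y)-w(x)-w(y)\big]k(x,y)u(x)u(y)\,\rd y\rd x\,.
\end{equation}
In particular, $M_1(\mathcal K(u))=0$. For $\rho>0$ we introduce the truncation
\[
\mathcal K_\rho(u):=\mathcal K(\pi_\rho u)\,,\qquad\pi_\rho u:=\frac{\rho\,u}{\max\{\rho,\|u\|_Y\}}\,.
\]
It is continuous in $(\rho,u)$ and equals $\mathcal K(u)$ when $\|u\|_Y\le\rho$. The radial projection $\pi_\rho$ onto a ball of a normed space is $2$-Lipschitz. Writing $\mathcal K(u)-\mathcal K(v)=\mathcal K(u-v,u)+\mathcal K(v,u-v)$, we therefore obtain from \eqref{bil} that
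\begin{equation}\label{lip}
\|\mathcal K_\rho(u)-\mathcal K_\rho(v)\|_{E_0}\le6k_*\rho\,\|u-v\|_Y\,,\qquad u,v\in Y\,.
\end{equation}

\subsection{Proof of Theorem~\ref{T1}}

The condition $2\theta<1+\xi$ allows us to fix $\mu$ with
\begin{equation}\label{mu}
(\theta-\xi)_+<\mu<\frac{1-\xi}2\,,\qquad\text{and then}\qquad\varepsilon:=1-\theta-\mu\in(0,1)\,.
\end{equation}
Let $Z_T$ be the Banach space of all $u\in C((0,T],Y)$ for which the equivalent norms
\[
|u|_{T,\lambda}:=\sup_{0<t\le T}t^\mu e^{-\lambda t}\|u(t)\|_Y\,,\qquad\lambda\ge0\,,
\]
are finite, and put $|u|_T:=|u|_{T,0}$. For $f\in E_\xi$, (S1) and Lemma~\ref{Lemb} show that $Uf\in Z_T$ and
\begin{equation}\label{free}
\|U(t)f\|_Y\le ct^{-(\theta-\xi)_+}\|f\|_{E_\xi}\,,\qquad|Uf|_{T,\lambda}\le c\|f\|_{E_\xi}\,.
\end{equation}

\begin{lemma}\label{Lconv}
Let $N,\lambda\ge0$, and let $g\in C((0,T],E_0)$ satisfy $\|g(t)\|_{E_0}\le Ne^{\lambda t}t^{-2\mu}$. For $\eta\in[0,1)$, the map $U\star g:(0,T]\to E_\eta$ is locally H\"older continuous and
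\begin{equation}\label{conv1}
\|U\star g(t)\|_{E_\eta}\le cNe^{\lambda T}t^{1-\eta-2\mu}\,,\qquad0<t\le T\,.
\end{equation}
If $\lambda>0$, then $U\star g\in Z_T$ with
\begin{equation}\label{conv2}
|U\star g|_{T,\lambda}\le c_1N\lambda^{-\varepsilon}\,.
\end{equation}
\end{lemma}

\begin{proof}
Since $2\mu<1$, scaling gives
\begin{equation}\label{beta}
\int_0^t(t-s)^{-\sigma}s^{-2\mu}\,\rd s=c\,t^{1-\sigma-2\mu}\,,\qquad\sigma\in[0,1)\,.
\end{equation}
Together with (S1), this proves \eqref{conv1}. Next, fix $\gamma\in(0,1-\eta)$. For $0<\tau<\tau+h\le T$,
\[
\|U(\tau+h)-U(\tau)\|_{\mathcal L(E_0,E_\eta)}\le c\int_\tau^{\tau+h}s^{-1-\eta}\,\rd s\le ch^\gamma\tau^{-\eta-\gamma}\,,
\]
because $s^{-1-\eta}\le\tau^{-\eta-\gamma}(s-\tau)^{\gamma-1}$. Splitting the integral $U\star g(t+h)$ at $t$ and using \eqref{beta}, we get the H\"older estimate
\[
\|U\star g(t+h)-U\star g(t)\|_{E_\eta}\le cNe^{\lambda T}\big(h^\gamma t^{1-\eta-\gamma-2\mu}+h^{1-\eta}t^{-2\mu}\big)\,.
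\]
Finally, $e^{-z}\le z^{-\varepsilon}$ for $z>0$, and $\theta+\varepsilon=1-\mu$. So Lemma~\ref{Lemb}, (S1), and \eqref{beta} give
\[
e^{-\lambda t}\|U\star g(t)\|_Y\le cN\int_0^t\frac{e^{-\lambda(t-s)}}{(t-s)^\theta s^{2\mu}}\,\rd s\le cN\lambda^{-\varepsilon}\int_0^t\frac{\rd s}{(t-s)^{1-\mu}s^{2\mu}}=c_1N\lambda^{-\varepsilon}t^{-\mu}\,.\qedhere
\]
\end{proof}

\begin{proposition}\label{Plip}
Let $T,L>0$, and let $G\in C((0,T]\times Y,E_0)$ satisfy
\[
G(t,0)=0\,,\qquad\|G(t,u)-G(t,v)\|_{E_0}\le Lt^{-\mu}\|u-v\|_Y\,.
\]
For each $f\in E_\xi$, exactly one $u\in Z_T$ solves $u=Uf+U\star G(\cdot,u)$. It belongs to $C([0,T],E_\xi)$ with $u(0)=f$, and $t^\mu\|u(t)\|_Y\to0$ as $t\to0$. The map $f\mapsto u$ is Lipschitz continuous from $E_\xi$ to $Z_T$ and to $C([0,T],E_\xi)$.
\end{proposition}

\begin{proof}
Choose $\lambda$ with $c_1L\lambda^{-\varepsilon}=1/2$. For $u,v\in Z_T$, Lemma~\ref{Lconv} applies to $G(\cdot,u)-G(\cdot,v)$ with $N=L|u-v|_{T,\lambda}$. By \eqref{free} and \eqref{conv2}, the map $u\mapsto Uf+U\star G(\cdot,u)$ sends $Z_T$ to itself and is a $1/2$-contraction for $|\cdot|_{T,\lambda}$. It thus has a unique fixed point, and the fixed points $u_1,u_2$ for $f_1,f_2$ satisfy
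\[
|u_1-u_2|_{T,\lambda}\le2|U(f_1-f_2)|_{T,\lambda}\le2c\|f_1-f_2\|_{E_\xi}\,.
\]
The assertions on $C([0,T],E_\xi)$ follow from (S1) and Lemma~\ref{Lconv} with $\eta=\xi$, as $1-\xi-2\mu>0$. By \eqref{free} and \eqref{conv1} with $\eta=\theta$, we have $t^\mu\|u(t)\|_Y=O(t^{\mu-(\theta-\xi)_+}+t^\varepsilon)$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
{\bf Step~1: Local Existence.} Let $f\in E_\xi$ and $R>0$. By \eqref{lip}, Proposition~\ref{Plip} applies for every $T$ to
\[
G_R(t,u):=\mathcal K_{Rt^{-\mu}}(u)\,.
\]
By uniqueness, the resulting solutions are the restrictions of one function $\phi_R=\phi_R(\cdot;f)$ defined on $[0,\infty)$.

Call $u\in Z_T$ a \emph{mild solution on $(0,T]$} if $u=Uf+U\star\mathcal K(u)$. When $|u|_T\le R$ we have $G_R(\cdot,u)=\mathcal K(u)$. Hence
\begin{equation}\label{key1}
\text{a function $u\in Z_T$ with $|u|_T\le R$ is a mild solution}\iff u=\phi_R\text{ on }(0,T]\,.
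\end{equation}
Taking $R$ large, we see that any two mild solutions agree where both are defined. Let $t^+=t^+(f)\in[0,\infty]$ be the supremum of the $T$ for which there is a mild solution on $(0,T]$. Let $\phi=\phi(\cdot;f)$ be the common extension of these solutions, with $\phi(0):=f$. If $|\phi_R|_T<R$, then $|\phi_R|_{T'}\le R$ for some $T'>T$ by continuity. So \eqref{key1} gives
\begin{equation}\label{key2}
|\phi_R|_T<R\quad\Longrightarrow\quad T<t^+\ \text{ and }\ \phi=\phi_R\text{ on }[0,T]\,.
\end{equation}
Since $|\phi_R|_T\to0$ as $T\to0$, it follows that $t^+>0$. Furthermore,
\begin{equation}\label{blow}
t^+<\infty\quad\Longrightarrow\quad\limsup_{t\uparrow t^+}\|\phi(t)\|_Y=\infty\,.
\end{equation}
Otherwise $R:=1+\sup_{0<t<t^+}t^\mu\|\phi(t)\|_Y$ would be finite, and $\phi=\phi_R$ on $[0,t^+)$ by \eqref{key1}. Then $|\phi_R|_{t^+}\le R-1$ by continuity of $\phi_R$, contradicting \eqref{key2} with $T=t^+$.

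\medskip
\noindent{\bf Step~2: Regularity.} Let $T<t^+$. By \eqref{key1} and Proposition~\ref{Plip}, $\phi\in C([0,T],E_\xi)$. By \eqref{bil}, Lemma~\ref{Lconv} applies to $g:=\mathcal K(\phi)$ with $\lambda=0$. Therefore $\phi=Uf+U\star g$ is locally H\"older continuous from $(0,T]$ to $E_\theta\hookrightarrow Y$. Using \eqref{bil} again, $g$ is locally H\"older continuous from $(0,T]$ to $E_0$. It is integrable because $2\mu<1$, so $\phi$ is a strong solution by (S2).

Mass is conserved since $U$ preserves $M_1$ and $M_1(g)=0$. If $\xi<\theta$, then the operators $t^{\theta-\xi}U(t)$, $0<t\le T$, are uniformly bounded from $E_\xi$ to $E_\theta$. As $t\to0$, they tend to zero pointwise on the dense subspace $E_1$, hence on $E_\xi$. Also $t^{\theta-\xi}\|U\star g(t)\|_{E_\theta}=O(t^{1-\xi-2\mu})$ by \eqref{conv1}. Thus $t^{\theta-\xi}\|\phi(t)\|_{E_\theta}\to0$.

\medskip
\noindent{\bf Step~3: Continuous Dependence and Uniqueness.} Let $T<t^+(f)$ and $R>|\phi(\cdot;f)|_T$. The set
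\[
\mathcal O:=\{\tilde f\in E_\xi\,:\,|\phi_R(\cdot;\tilde f)|_T<R\}
\]
contains $f$ by \eqref{key1} and is open by Proposition~\ref{Plip}. For $\tilde f\in\mathcal O$, \eqref{key2} shows that $t^+(\tilde f)>T$ and $\phi(\cdot;\tilde f)=\phi_R(\cdot;\tilde f)$ on $[0,T]$. The latter depends Lipschitz continuously on $\tilde f$ in $C([0,T],E_\xi)$. So $\mathcal D$ is open and $\phi$ is continuous on $\mathcal D$.

Now let $\psi$ be a strong solution on some interval $[0,T)$ with $\psi(0)=f$, and let $0<s<T$. The function $\psi(s+\cdot)$ is continuous from $[0,T-s)$ to $E_1\hookrightarrow Y$. By (S2), it is a mild solution with initial value $\psi(s)$, whence
\begin{equation}\label{shift}
t^+(\psi(s))\ge T-s\,,\qquad\psi(s+t)=\phi(t;\psi(s))\,,\quad0\le t<T-s\,.
\end{equation}
Letting $s\to0$ and using the continuity just proved, we find $\psi=\phi(\cdot;f)$ on $[0,T\wedge t^+(f))$. Since $\psi\in C((0,T),Y)$, \eqref{blow} excludes $t^+(f)<T$. This completes the proof of (a).

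Finally, \eqref{shift} with $\psi=\phi(\cdot;f)$ and $T=t^+(f)$ is the semiflow identity. If the inequality in \eqref{shift} were strict, then $t^+(f)$ would be finite and $\phi(\cdot;f)$ would stay bounded in $Y$ near $t^+(f)$, contrary to \eqref{blow}. This proves (b).

\medskip
\noindent{\bf Step~4: Global Existence Criterion.} The first part of (d) is \eqref{blow}. For the second, assume \eqref{K2} and suppose that $T:=t^+(f)$ and $S:=\sup_{t<T}\|\phi(t)\|_{E_0}$ are both finite. Let $\tau<T$. By \eqref{tame}, Lemma~\ref{Lconv} applies to $\mathcal K(\phi)$ on $(0,\tau]$ with $N=3K_*ST^\mu|\phi|_{\tau,\lambda}$. Hence
\[
|\phi|_{\tau,\lambda}\le c\|f\|_{E_\xi}+3c_1K_*ST^\mu\lambda^{-\varepsilon}|\phi|_{\tau,\lambda}\,,
\]
with $c$ and $c_1$ independent of $\tau$ and $\lambda$. For $\lambda$ large, this bounds $|\phi|_{\tau,\lambda}$ uniformly in $\tau<T$, which contradicts \eqref{blow}.

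\medskip
\noindent{\bf Step~5: Positivity.} Let $f\in E_\xi^+$ and $R,T>0$. As $u\mapsto u_+$ is $1$-Lipschitz on $Y$, Proposition~\ref{Plip} provides $u\in Z_T$ with $u=Uf+U\star G_R(\cdot,u_+)$. The function $G_R(t,u_+(t))$ is a positive multiple of $\mathcal K(u_+(t))$. Its gain term is non-negative, and its loss term vanishes on $\{u(t)<0\}$. Lemma~\ref{Lpos} gives $u\ge0$. Then $u=u_+$, so that $u=\phi_R$ by uniqueness. Thus every $\phi_R$ is non-negative, and so is $\phi$ by \eqref{key1}.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Global Existence}
%%%%%%%%%%%%%%%%

We now work under the hypotheses of Theorem~\ref{T2} and write $\bar a:=1+a$. The letter $\kappa$ stands for constants depending only on the coefficients and on the exponent $r\in(1,m]$ of the weight
\[
w_r(x):=x\,p_r(x)\,,\qquad p_r(x):=(1+x^2)^{(r-1)/2}\,.
\]
This weight is comparable to $x(1+x)^{r-1}$ and to $x+x^r$. It satisfies $w_r(0)=0$, $w_r'(0)=1$, and
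\begin{equation}\label{w2}
0\le w_r''(x)=(r-1)x(3+rx^2)(1+x^2)^{(r-5)/2}\le\kappa\,x(1+x)^{r-3}\,.
\end{equation}
For $\psi\in E_1^+$, we define
\[
W_r(\psi):=\int_0^\infty w_r\psi\,\rd x\,,\qquad D_r(\psi):=\int_0^\infty\bar a\,w_r\psi\,\rd x\,,
\]
and first estimate the linear terms.

\begin{lemma}\label{Llin}
There is $\nu_r>0$ such that
\[
\int_0^\infty w_r\,\mathbb A\psi\,\rd x\le\kappa W_r(\psi)-2\nu_rD_r(\psi)\,,\qquad\psi\in E_1^+\,.
\]
\end{lemma}

\begin{proof}
By \eqref{rep} and Fubini's theorem,
\[
\int_0^\infty w_r''\psi\,\rd x=\int_0^\infty(w_r(y)-y)\psi''(y)\,\rd y=\int_0^\infty w_r\psi''\,\rd y-\psi(0)\,.
\]
As $\psi(0)=0$ and $w_r''\le\kappa w_r$, diffusion contributes at most $\kappa W_r(\psi)$. Next, by \eqref{AB},
\[
\int_0^\infty w_r\mathcal F(\psi)\,\rd x=-\int_0^\infty aJ\psi\,\rd y\,,\qquad J(y):=\int_0^y\big[p_r(y)-p_r(x)\big]xb(x,y)\,\rd x\ge0\,.
\]
Let $y>1$ and $0<x<y$. With $z:=(1+x^2)/(1+y^2)\in(0,1)$ and $\gamma_r:=\min\{1,(r-1)/2\}$,
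\[
1-\frac{p_r(x)}{p_r(y)}=1-z^{(r-1)/2}\ge\gamma_r(1-z)=\gamma_r\frac{y^2-x^2}{1+y^2}\ge\frac{\gamma_r}2\Big(1-\frac xy\Big)\,.
\]
Hence \eqref{AB} gives $J\ge2\nu_rw_r$ on $(1,\infty)$, where $\nu_r:=\gamma_r\delta_2/4$. The claim follows since $a$ is bounded on $(0,1)$.
\end{proof}

\begin{lemma}\label{Lcoag}
For $\psi\in E_1^+$,
\[
\int_0^\infty w_r\mathcal K(\psi)\,\rd x\le\kappa M_1(\psi)\int_0^\infty\bar a^\theta w_r\psi\,\rd x+\kappa D_2(\psi)W_r(\psi)\,,
\]
and the last term is absent when $r\le2$.
\end{lemma}

\begin{proof}
Let $0<y<x$. We claim that
\begin{equation}\label{kall}
k(x,y)\le\kappa(1+y)\big[\bar a(x)^\theta+\bar a(y)^\theta\big]\,.
\end{equation}
For $y>1$ this follows from \eqref{K3}. For $y\le1$, recall that $\ell\le1$ on $(0,1]$ because $\theta_0\le1/2$. Then \eqref{K2} gives
\[
k(x,y)\le K_*\Big(1+\frac{2y\,\ell(x)}{x+x^m}\Big)\le3K_*\bar a(x)^\theta\,,
\]
whether $x\le1$ or $x>1$. Next, by \eqref{w2} and $r>1$,
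\begin{align*}
w_r(x+y)-w_r(x)-w_r(y)&=\int_0^y\big[w_r'(x+z)-w_r'(z)\big]\,\rd z\\
&\le\kappa y\int_0^{2x}(1+z)^{r-2}\,\rd z\le\kappa\,xy(1+x)^{r-2}\,.
\end{align*}
The integrand in \eqref{weak} is therefore at most
\[
\kappa\,q(x,y)\big[\bar a(x)^\theta+\bar a(y)^\theta\big]\psi(x)\psi(y)\,,\qquad q(x,y):=xy(1+x)^{r-2}(1+y)\,.
\]
For the term with $\bar a(x)^\theta$, use $q\le\kappa\,y\,w_r(x)$. For the term with $\bar a(y)^\theta$, use $q\le\kappa\,x\,w_r(y)$ if $r\le2$, and $q\le\kappa\,w_r(x)w_2(y)$ together with $\bar a^\theta\le\bar a$ if $r>2$. Integration gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $f\in E_\xi^+$, $T>0$, and $\tau:=T\wedge t^+(f)$. By Theorem~\ref{T1}, $\phi(t)\in E_1^+$ has mass $M_1(f)$ for $t\in(0,\tau)$, and $W_r(\phi)$ is continuous on $[0,\tau)$ and $C^1$ on $(0,\tau)$. Since $\theta<1$, Young's inequality gives $\kappa M_1(f)\bar a^\theta\le\nu_r\bar a+C$, with $C$ depending also on $M_1(f)$. Lemmas~\ref{Llin} and~\ref{Lcoag} then yield, after enlarging $C$,
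\begin{equation}\label{ode}
\frac{\rd}{\rd t}W_r(\phi)+\nu_rD_r(\phi)\le
\begin{cases}
C\,W_r(\phi)\,,&r\le2\,,\\
C\,\big(1+D_2(\phi)\big)W_r(\phi)\,,&r>2\,.
\end{cases}
\end{equation}
Take $r=\min\{m,2\}$. By Gronwall's lemma, $W_r(\phi)$ is bounded on $[0,\tau)$, and integrating \eqref{ode} shows that $D_r(\phi)\in L_1(0,\tau)$. If $m>2$, we thus know that $D_2(\phi)\in L_1(0,\tau)$, and Gronwall's lemma applies to \eqref{ode} with $r=m$. In either case $W_m(\phi)$, and hence $\|\phi\|_{E_0}$, is bounded on $[0,\tau)$. Theorem~\ref{T1}(d) now gives $t^+(f)=\infty$.
\end{proof}

\end{document}
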